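\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[A short construction of the intermediate Wakimoto modules]
{A short construction of the\\ intermediate Wakimoto modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cox and Futorny that
realizes affine $\mathfrak{sl}(n+1)$ on the intermediate Wakimoto modules.
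We add the oscillators one column at a time. At each step we compute only the
commutator with a single oscillator and the constant term of one commutator of
quadratic operators. All other relations follow for reasons of degree. The proof
uses no Wick theorem, Serre relations, vertex algebras or cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Fix integers $n\ge1$ and $0\le r\le n$, and numbers
$\gamma,\lambda_1,\dots,\lambda_n\in\C$. Put $k=\gamma^2-(r+1)$.
Let $\fg=\mathfrak{sl}(n+1,\C)$, with diagonal subalgebra $\fh$ and form
$(X|Y)=\tr XY$. In terms of matrix units, put $E_i=E_{i,i+1}$, $F_i=E_{i+1,i}$ and
$H_i=E_{ii}-E_{i+1,i+1}$. The affine algebra
$\hat\fg=\fg[t,t^{-1}]\oplus\C c$ has central element $c$ and bracket
\[
[X_m,Y_l]=[X,Y]_{m+l}+m\delta_{m+l,0}(X|Y)c,\qquad X_m=X\otimes t^m .
\]
For a representation $\rho$ we write $\rho(X)(z)=\sum_m\rho(X_m)z^{-m-1}$.

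On $\C[\mathbf x]=\C[x_{ij,m}:1\le i\le j\le n,\ m\in\Z]$ define the oscillators
\begin{equation}\label{osc}
(a_{ij,m},\,a^*_{ij,-m})=
\begin{cases}
(\partial/\partial x_{ij,m},\ x_{ij,m})&\text{if $j\le r$ and $m\ge0$},\\
(x_{ij,m},\ -\partial/\partial x_{ij,m})&\text{otherwise}.
\end{cases}
\end{equation}
We call $j$ the \emph{column}. Choose vectors $\mathbf e_i\in\C^n$ whose dot
products are
\[
\mathbf e_i\cdot\mathbf e_j=\mathfrak B_{ij}:=(H_i|H_j)
\Bigl(\gamma^2-\delta_{i>r}\delta_{j>r}(r+1)
+\frac r2\,\delta_{i,r+1}\delta_{j,r+1}\Bigr).
\]
On $\C[\mathbf y]=\C[y_{i,m}:1\le i\le n,\ m>0]$ put $b_{i,0}=\lambda_i$ and, for
$m>0$, put $b_{i,-m}=\mathbf e_i\cdot\mathbf y_m$ and
$b_{i,m}=m\,\mathbf e_i\cdot\partial/\partial\mathbf y_m$, where
$\mathbf y_m=(y_{1,m},\dots,y_{n,m})$. All we need about these operators is
\begin{equation}\label{heis}
[b_{i,m},b_{j,l}]=m\delta_{m+l,0}\mathfrak B_{ij},\qquad
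b_{i,m}v=0\quad\text{for each $v$ and all $m\gg0$}.
\end{equation}
The generating series are
\[
a_{ij}=\sum_m a_{ij,m}z^{-m-1},\qquad
a^*_{ij}=\sum_m a^*_{ij,m}z^{-m},\qquad
b_i=\sum_m b_{i,m}z^{-m-1}.
\]
Their coefficients are called \emph{modes}. Colons denote normal ordering: in each
monomial in the modes, the derivatives $\partial/\partial x$ are placed to the
right of the variables $x$.

\begin{theorem}[Cox--Futorny {\cite[Theorem 3.1]{CF}}]\label{main}
There is a representation $\rho$ of $\hat\fg$ on
$\C[\mathbf x]\otimes\C[\mathbf y]$ with $\rho(c)=\gamma^2-(r+1)$ and
\begin{align*}
\rho(F_i)(z)&=a_{ii}+\sum_{j>i}a_{ij}a^*_{i+1,j},\\
\rho(H_i)(z)&=2\,\no{a_{ii}a^*_{ii}}
 +\sum_{p<i}\bigl(\no{a_{pi}a^*_{pi}}-\no{a_{p,i-1}a^*_{p,i-1}}\bigr)\\
 &\qquad+\sum_{j>i}\bigl(\no{a_{ij}a^*_{ij}}-\no{a_{i+1,j}a^*_{i+1,j}}\bigr)+b_i,\\
\rho(E_i)(z)&=\no{a^*_{ii}\Bigl(\sum_{p<i}a_{p,i-1}a^*_{p,i-1}
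 -\sum_{p\le i}a_{pi}a^*_{pi}\Bigr)}
 +\sum_{j>i}a_{i+1,j}a^*_{ij}-\sum_{p<i}a_{p,i-1}a^*_{pi}\\
 &\qquad-a^*_{ii}b_i+\bigl(\gamma^2-1-\min(i,r)\bigr)\,\partial_z a^*_{ii}.
\end{align*}
\end{theorem}

In \cite{CF} the last coefficient is written
$-(\delta_{i>r}(r+1)+\delta_{i\le r}(i+1)-\gamma^2)$. The assumption
$\gamma\ne0$ made there will not be needed.

\subsection{Previous proofs}
The case $r=n$ is due to Wakimoto \cite{W} for $n=1$ and to Feigin and Frenkel
\cite{FF1,FF2} in general. The case $r=0$ is due to Bernard and Felder \cite{BF}
for $n=1$ and to Cox \cite{C} in general. For arbitrary $r$, Cox and Futorny
\cite[\S\S4--5]{CF} check six families of defining relations. They use a Wick
theorem extended to series that are not fields, together with twelve auxiliary
commutator formulas. The longest part is the verification of the Serre relations
for the cubic currents $\rho(E_i)(z)$.

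There are also general constructions attached to a parabolic subalgebra, one for
each of the two kinds of column in \eqref{osc}.
\begin{itemize}
\item For the kind $j\le r$, Feigin and Frenkel prove existence by cohomological
methods \cite{FF2,F}. De Boer and Feh\'er \cite{dBF} give explicit currents and
verify their operator product expansions. In \cite[\S5.3]{dBF} they observe that
the complete Wakimoto realization can be obtained by iterating the step from
$\mathfrak{sl}(n-1)$ to $\mathfrak{sl}(n)$. Explicit formulas for an abelian
nilradical are also given in \cite{AFK}.
\item For the kind $j>r$, Futorny, K\v ri\v zka and Somberg \cite{FKS} realize
generalized imaginary Verma modules by means of completed Weyl algebras.
\end{itemize}
To reach Theorem~\ref{main} by this route one needs both general theorems and a
comparison of coordinates.

\subsection{What is new}
The new contribution is the proof. Neither the idea of iterating nor the shape of
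the currents \eqref{rho} below is new; see \cite{dBF,FKS,AFK}. We show that almost
none of the relations between these currents has to be computed. The failure of a
relation is an operator that, by induction on its degree, commutes with all the
oscillators $a$ of the new column. By Lemma~\ref{vanish}, such an operator is zero
if its degree is positive, and is determined by a constant term if its degree is
zero. Thus a cubic current is never commuted with anything but a single
oscillator.

The argument treats both kinds of column at once. It defines $\rho$ on all of
$\hat\fg$, so no presentation of $\hat\fg$ is needed. It uses none of the results
cited above, and in particular it reproves the cases $r=0$ and $r=n$.
Lemma~\ref{vanish} is modelled on the classical transitivity property of graded
Lie algebras of vector fields: an element of nonnegative degree is determined by
its brackets with the elements of degree $-1$ (see \cite{GS}).

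\section{Adding one column}

Let $\fl$ be a finite-dimensional Lie algebra with an invariant symmetric bilinear
form $\kappa$, possibly degenerate. Let
$\hat\fl=\fl[t,t^{-1}]\oplus\C\mathbf 1$, with $\mathbf 1$ central and
\[
[X_m,Y_l]=[X,Y]_{m+l}+m\delta_{m+l,0}\,\kappa(X,Y)\mathbf 1 .
\]
A \emph{representation of level $\kappa$} is a representation of this algebra in
which $\mathbf 1$ acts as the identity. It is \emph{smooth} if, for each vector
$v$ and each $X\in\fl$, we have $X_mv=0$ for $m\gg0$.

Suppose that $\fl=\fl_{-1}\oplus\fl_0\oplus\fl_1$ is a $\Z$-graded Lie algebra and
that $\kappa(\fl_i,\fl_j)=0$ unless $i+j=0$. Then $\hat\fl$ is graded by
$\deg X_m=\deg X$ and $\deg\mathbf 1=0$. Choose a basis $(f_p)$ of the abelian
subalgebra $\fl_{-1}$. For $X,Y\in\fl_0$ write
\[
[f_p,X]=\sum_qX^{pq}f_q,\qquad
\tau(X,Y)=\tr_{\fl_{-1}}(\ad X\ad Y)=\sum_{p,q}X^{pq}Y^{qp}.
\]
Being a trace form, $\tau$ is symmetric and invariant on $\fl_0$.

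Fix $\varepsilon\in\{0,1\}$ and a vector space $V$. Let
$W=V\otimes\C[x_{p,m}]$, where $m$ runs over $\Z$, and write
$\langle w\rangle\in V$ for the constant term of $w\in W$. With
$\partial_{p,m}=\partial/\partial x_{p,m}$, define oscillators and a grading on
$W$ by $\deg V=0$ and
\[
\begin{array}{lll}
(a_{p,m},a^*_{p,-m})=(\partial_{p,m},\,x_{p,m}),&\deg x_{p,m}=1,
&\text{if $\varepsilon=1$ and $m\ge0$},\\[3pt]
(a_{p,m},a^*_{p,-m})=(x_{p,m},\,-\partial_{p,m}),&\deg x_{p,m}=-1,
&\text{otherwise}.
\end{array}
\]
Every $a_{p,m}$ has degree $-1$ and every $a^*_{p,m}$ has degree $1$. Put
$a_p=\sum_ma_{p,m}z^{-m-1}$ and $a_p^*=\sum_ma^*_{p,m}z^{-m}$, so that
\begin{equation}\label{ccr}
[a_{p,m},a_q]=0,\qquad [a_{p,m},a^*_q]=\delta_{pq}z^m .
\end{equation}

\begin{lemma}\label{vanish}
Let $T\in\End W$ be homogeneous of degree $e\ge0$ and commute with every
$a_{p,m}$. If $e=0$, assume also that $\langle Tv\rangle=0$ for all $v\in V$.
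Then $T=0$.
\end{lemma}

\begin{proof}
Let $W^\pm\subset W$ consist of the $V$-valued polynomials in the variables of
degree $\pm1$. The $a_{p,m}$ are the multiplications by the variables of degree
$-1$ and the derivatives in the variables of degree $1$. Since $T$ commutes with
these multiplications, it suffices to show that $Tw=0$ for homogeneous
$w\in W^+$.

We use induction on $\deg w\ge0$. For each variable $x_{p,m}$ of degree $1$ we
have $\partial_{p,m}Tw=T\partial_{p,m}w=0$, by induction or because
$\partial_{p,m}w=0$. Hence $Tw\in W^-$. But $Tw$ has degree $e+\deg w\ge0$,
whereas $W^-$ lies in degrees $\le0$ and its part of degree $0$ is $V$. So $Tw=0$
unless $e=\deg w=0$. In that case $w\in V$ and $Tw=\langle Tw\rangle=0$.
\end{proof}

\begin{proposition}\label{step}
Let $\sigma$ be a representation of $\hat\fl_0$ on $V$ of level
$\kappa|_{\fl_0}+\varepsilon\tau$, assumed smooth if $\varepsilon=1$. Define a
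linear map $J$ on $\fl$ by
\[
J(f_p)=a_p,\qquad J(X)=\sigma(X)(z)\ \ (X\in\fl_0),\qquad J(\fl_1)=0 .
\]
Then the formula
\begin{equation}\label{rho}
\begin{split}
\rho(X)(z)={}&J(X)+\sum_p\no{a^*_p\,J([f_p,X])}\\
&+\frac12\sum_{p,q}\no{a^*_pa^*_q\,J([f_p,[f_q,X]])}
+\sum_p\kappa(f_p,X)\,\partial_za^*_p
\end{split}
\end{equation}
defines a representation of $\hat\fl$ on $W$ of level $\kappa$. It is smooth if
$\varepsilon=1$.
\end{proposition}

The modes of $\sigma$ act on the factor $V$, so they commute with the oscillators.
Note also that the second line of \eqref{rho} vanishes for
$X\in\fl_{-1}\oplus\fl_0$, and that $\rho(f_p)(z)=a_p$.

\begin{proof}
\emph{Step 0: the operators are defined.}
The coefficient $\rho(X_m)$ of $z^{-m-1}$ in \eqref{rho} is a sum of normally
ordered monomials in at most three modes, whose indices add up to $m$. Fix
$w\in W$ and consider the monomials that do not kill $w$.

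If $\varepsilon=0$, all the $a^*$-modes are derivatives and stand on the right, so
their indices lie in a finite set. There is at most one other factor, and its
index is then determined. If $\varepsilon=1$, any factor with a large index kills
$w$ and can be moved to the right end of the monomial. So the indices are bounded
above, independently of $m$, and have sum $m$. In both cases only finitely many
monomials remain. When $\varepsilon=1$ none remains for $m\gg0$, which gives
smoothness.

Setting $\rho(\mathbf 1)=1$, we obtain a linear map $\rho:\hat\fl\to\End W$. It
preserves degrees, because $J$ does and each $a^*_p$ in \eqref{rho} is accompanied
by one $f_p$. We must show that
\[
D(\xi,\eta):=[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta])
\]
vanishes for all $\xi,\eta\in\hat\fl$. Clearly $D$ is skew-symmetric and
$D(\mathbf 1,\eta)=0$.

\smallskip
\emph{Step 1: $D(\xi,\eta)=0$ if $\deg\xi=-1$.}
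The operator $a_{p,m}$ commutes with every $J(Y)$. So by \eqref{ccr}, commuting it
with a normally ordered product in \eqref{rho} replaces one factor $a_p^*$ by
$z^m$, in all possible ways. Since $\ad f_p$ and $\ad f_q$ commute, we get
\begin{align*}
[a_{p,m},\rho(X)(z)]
&=z^m\Bigl(J([f_p,X])+\sum_q\no{a_q^*\,J([f_q,[f_p,X]])}\Bigr)
 +mz^{m-1}\kappa(f_p,X)\\
&=z^m\rho([f_p,X])(z)+mz^{m-1}\kappa(f_p,X).
\end{align*}
The second equality holds because $[f_p,X]\in\fl_{-1}\oplus\fl_0$. The coefficient
of $z^{-l-1}$ in this identity says that $D((f_p)_m,X_l)=0$.

\smallskip
\emph{Step 2: $\langle D(X_m,Y_l)v\rangle=0$ for $X,Y\in\fl_0$ and $v\in V$.}
Here $\rho(X_m)=\sigma(X_m)+Q_m(X)$, where
\[
Q_m(X)=\sum_{p,q}\sum_{s\in\Z}X^{pq}\,\no{a^*_{p,-s}\,a_{q,s+m}} .
\]
Since $\sigma$ has level $\kappa+\varepsilon\tau$ and commutes with $Q$,
\begin{equation}\label{defect}
D(X_m,Y_l)=\varepsilon m\delta_{m+l,0}\,\tau(X,Y)+[Q_m(X),Q_l(Y)]-Q_{m+l}([X,Y]).
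\end{equation}
The last term is normally ordered, so it contributes nothing to the constant term.
To $\langle Q_m(X)Q_l(Y)v\rangle$ only the terms of $Q_m(X)$ with two derivatives
and the terms of $Q_l(Y)$ with two variables contribute. If $\varepsilon=0$ there
are no such terms. If $\varepsilon=1$ they are, respectively,
\[
-\sum_{p,q}\ \sum_{0\le s<m}X^{pq}\,\partial_{q,s}\,\partial_{p,s-m}
\qquad\text{and}\qquad
\sum_{p,q}\ \sum_{0\le s<-l}Y^{qp}\,x_{q,s}\,x_{p,s+l}.
\]
Hence
\[
\langle Q_m(X)Q_l(Y)v\rangle=-\varepsilon\max(m,0)\,\delta_{m+l,0}\,\tau(X,Y)\,v .
\]
As $\max(m,0)-\max(-m,0)=m$, the commutator in \eqref{defect} contributes
$-\varepsilon m\delta_{m+l,0}\tau(X,Y)v$. This cancels the first term.

\smallskip
\emph{Step 3: $D=0$.}
Take $\xi,\eta$ homogeneous and use induction on $e=\deg\xi+\deg\eta$. Step 1
covers every pair in which one element has degree $-1$, and so every pair with
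$e<0$. Assume therefore that both degrees are $\ge0$. For $f=(f_p)_m$, Step 1 and
the Jacobi identity give
\[
[a_{p,m},D(\xi,\eta)]=D([f,\xi],\eta)+D(\xi,[f,\eta]).
\]
The right side vanishes by induction. Thus $D(\xi,\eta)$ has degree $e\ge0$ and
commutes with every $a_{p,m}$. If $e=0$, then $\xi$ and $\eta$ both have degree
$0$, and Step 2 applies. By Lemma~\ref{vanish}, $D(\xi,\eta)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A chain of subalgebras}
For $0\le j\le n$ let $\fg^j$ be the sum of $\fh$ and the upper left block
$\mathfrak{sl}(j+1)$. Thus $\fg^0=\fh$ and $\fg^n=\fg$. For $j\ge1$ the
eigenvalues of $-\ad E_{j+1,j+1}$ grade $\fg^j$:
\[
\fg^j_{-1}=\bigoplus_{p\le j}\C E_{j+1,p},\qquad
\fg^j_0=\fg^{j-1},\qquad
\fg^j_1=\bigoplus_{p\le j}\C E_{p,j+1}.
\]
Take $f_p=E_{j+1,p}$. For a matrix $X=(X_{pq})\in\fg^{j-1}$, computing
$f_pX-Xf_p$ gives
\begin{equation}\label{matrix}
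X^{pq}=X_{pq}-\delta_{pq}X_{j+1,j+1}\qquad(p,q\le j).
\end{equation}
Let $\tau_j$ be the corresponding trace form on $\fg^{j-1}$. Put
$\varepsilon_j=1$ for $j\le r$ and $\varepsilon_j=0$ for $j>r$. Define an
invariant form on $\fg^j$ by
\[
\kappa_j=k\,(\cdot|\cdot)+\sum_{j<s\le r}\tau_s .
\]
Then $\kappa_n=k(\cdot|\cdot)$, and
$\kappa_{j-1}=\kappa_j+\varepsilon_j\tau_j$ on $\fg^{j-1}$. Being $\fh$-invariant,
$\kappa_j$ pairs only opposite weight spaces, and hence only opposite degrees.

We need two values of these forms. First, by \eqref{matrix}, each $\tau_s$ with
$s>j$ restricts to $(\cdot|\cdot)$ on the block $\mathfrak{sl}(j+1)$. Since
$k+\max(r-j,0)=\gamma^2-1-\min(j,r)$,
\begin{equation}\label{level}
\kappa_j=\bigl(\gamma^2-1-\min(j,r)\bigr)(\cdot|\cdot)
\quad\text{on }\mathfrak{sl}(j+1).
\end{equation}
Second, for $h,h'\in\fh$ with diagonal entries $h_p,h'_p$, formula \eqref{matrix}
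gives
\[
\sum_{s=1}^r\tau_s(h,h')=\sum_{p<q\le r+1}(h_p-h_q)(h'_p-h'_q)
=(r+1)\sum_{p\le r+1}h_ph'_p-\sum_{p\le r+1}h_p\sum_{q\le r+1}h'_q .
\]
For $(h,h')=(H_i,H_j)$ this equals $(r+1)(H_i|H_j)$ if $\min(i,j)\le r$, equals
$r$ if $i=j=r+1$, and is $0$ otherwise. Adding $k(H_i|H_j)$, we find
\begin{equation}\label{base}
\kappa_0(H_i,H_j)=\mathfrak B_{ij}.
\end{equation}

\subsection{The representation}
By \eqref{heis} and \eqref{base}, $\rho_0(H_i)(z)=b_i$ defines a smooth
representation of $\hat\fg^0$ on $\C[\mathbf y]$ of level $\kappa_0$. For
$j=1,\dots,n$ in turn, apply Proposition~\ref{step} with
\[
\fl=\fg^j,\qquad\kappa=\kappa_j,\qquad\varepsilon=\varepsilon_j,\qquad
\sigma=\rho_{j-1},\qquad x_{p,m}=x_{pj,m},
\]
and call the result $\rho_j$. The oscillators used in this step are those of
column $j$ in \eqref{osc}. The steps with $\varepsilon_j=1$ come first and
preserve smoothness, so $\rho_{j-1}$ is smooth whenever this is required. We end
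with a representation $\rho=\rho_n$ of level $k(\cdot|\cdot)$ on
$\C[\mathbf x]\otimes\C[\mathbf y]$, that is, a representation of $\hat\fg$ with
$\rho(c)=k$.

\subsection{The formulas}
It remains to read off the generators. We omit the argument $z$ and put
$N_j=\sum_{p\le j}\no{a_{pj}a^*_{pj}}$, with $N_0=0$. By \eqref{rho} and
\eqref{matrix},
\begin{align}
\rho_j(E_{j+1,p})&=a_{pj}&&(p\le j),\label{new}\\
\rho_j(X)&=\rho_{j-1}(X)+\sum_{p,q\le j}X_{pq}\,\no{a_{qj}a^*_{pj}}
-X_{j+1,j+1}N_j&&(X\in\fg^{j-1}).\label{old}
\end{align}
Fix $i$. These two formulas give
\begin{equation}\label{FH}
\begin{gathered}
\rho_i(F_i)=a_{ii},\qquad \rho_{i-1}(H_i)=b_i-N_{i-1},\\
\rho_i(H_i)=b_i-N_{i-1}+\no{a_{ii}a^*_{ii}}+N_i .
\end{gathered}
\end{equation}
The element $E_i$ lies in $\fg^i_1$. With $f_p=E_{i+1,p}$ we have
\[
[f_i,E_i]=-H_i,\qquad [f_p,E_i]=-E_{ip}\ \ (p<i),\qquad
[f_p,[f_q,E_i]]=-\delta_{qi}f_p-\delta_{pi}f_q .
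\]
Substitute these in \eqref{rho}. Using $\rho_{i-1}(H_i)=b_i-N_{i-1}$ from
\eqref{FH}, $\rho_{i-1}(E_{ip})=a_{p,i-1}$ from \eqref{new}, and \eqref{level}, we
get
\begin{equation}\label{E}
\begin{split}
\rho_i(E_i)={}&a^*_{ii}(N_{i-1}-b_i)-\sum_{p<i}a_{p,i-1}a^*_{pi}\\
&-\sum_{p\le i}\no{a^*_{ii}a_{pi}a^*_{pi}}
+\bigl(\gamma^2-1-\min(i,r)\bigr)\partial_za^*_{ii}.
\end{split}
\end{equation}
The product $a^*_{ii}N_{i-1}$ is already normally ordered, since different columns
commute. Finally, by \eqref{old}, each later step $j>i$ adds
\[
a_{ij}a^*_{i+1,j},\qquad
\no{a_{ij}a^*_{ij}}-\no{a_{i+1,j}a^*_{i+1,j}},\qquad
a_{i+1,j}a^*_{ij}
\]
to the images of $F_i$, $H_i$ and $E_i$, respectively. Adding these terms to
$\rho_i(F_i)$, $\rho_i(H_i)$ and $\rho_i(E_i)$ in \eqref{FH} and \eqref{E} gives
exactly the formulas of Theorem~\ref{main}.\qed

\begin{remark}
The representation extends to $\hat\fg\oplus\C d$, where $[d,X_m]=mX_m$. Give
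$y_{i,m}$ weight $-m$. Give $x_{ij,m}$ weight $-m$ in the first case of
\eqref{osc} and weight $m$ in the second. Let $d$ multiply each monomial by its
total weight. Every mode of index $m$ raises the weight by $m$, and hence so does
$\rho(X_m)$.
\end{remark}

\end{document}
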